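\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title[Derivation of the BGK Equation]{Quantitative Derivation of the BGK Equation from a Conservative Particle System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C40, 82C22, 60K35, 35Q20}
\keywords{BGK Equation, Propagation of Chaos, Conditional Relative Entropy, Kac's Walk}

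\begin{document}

\begin{abstract}
We derive the spatially inhomogeneous BGK equation from a stochastic system of $N$ particles whose collisions take place in cells of size $\eps$ and conserve mass, momentum and energy exactly. Propagation of chaos holds in total variation, at the rate $(\eps+1/(N\eps^d))^{1/2}$, on arbitrary time intervals and for large initial data without any smoothness. The only condition linking the two parameters is $N\eps^d\to\infty$, and we show that it cannot be dropped. We also prove that chaos in the sense of relative entropy is false for this system when $N\eps^d\gg\log N$. The main tools are a relative entropy conditioned on the collision times, taken with respect to an explicit random density, and a local limit estimate for the collision invariants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider $N$ particles with positions $x_i\in\T^d=\R^d/\mathbb Z^d$ and velocities $v_i\in\R^d$, where $d\geq2$. We write $z_i=(x_i,v_i)\in\D=\T^d\times\R^d$ and $Z=(z_1,\dots,z_N)$. The torus is divided into cubic cells $\Delta$ of side $\eps$, with $1/\eps\in\mathbb N$. The particles move freely, and at random times those lying in one cell collide among themselves. The resulting Markov process has the generator
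\begin{equation}\label{particle}
\mathcal L\Phi=\sum_{i=1}^N v_i\cdot\nabla_{x_i}\Phi+\sum_\Delta\lambda(\hat m_\Delta)\,(K_\Delta\Phi-\Phi).
\end{equation}
Here the collision frequency $\lambda:\R^{d+2}\to[0,\Lambda]$ is a bounded Lipschitz function of the empirical moments of the cell,
\[
\hat m_\Delta=\frac1\nu\sum_{x_i\in\Delta}\varphi(v_i),\qquad \varphi(v)=(1,v,|v|^2),\qquad \nu=N\eps^d .
\]
The parameter $\nu$ is the mean number of particles in a cell.

The operator $K_\Delta$ changes only the velocities $V=(v_1,\dots,v_n)$ of the $n$ particles in $\Delta$. It acts through a Markov kernel $K_n$ which commutes with permutations and is carried by the \emph{collision sphere}
\[
\mathcal S(V)=\Big\{V':\ \sum_iv_i'=\sum_iv_i,\quad \sum_i|v_i'|^2=\sum_i|v_i|^2\Big\}.
\]
Thus every jump conserves the mass, momentum and energy of the cell, and a particle which is alone in its cell is not affected. Let $\sigma_V$ be the uniform probability measure on $\mathcal S(V)$. We assume that the collisions mix the velocities well:
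\begin{equation}\label{mixing}
\sigma_VK_n=\sigma_V,\qquad K_n(V,\cdot)\geq\Big(1-\frac1n\Big)\sigma_V\qquad\text{for all }n\text{ and }V.
\end{equation}
The simplest choice is $K_n(V,\cdot)=\sigma_V$. Another is a sufficiently long sequence of \emph{binary} elastic collisions between random pairs, that is, Kac's walk; see Proposition \ref{kac}.

Our goal is to show that, as $N\to\infty$ and $\eps\to0$ together, this system is described by the equation of Bhatnagar, Gross and Krook \cite{BGK},
\begin{equation}\label{bgk}
\partial_tf+v\cdot\nabla_xf=\lambda(m[f])\big(M(m[f])-f\big),\qquad m[f]=\int_{\R^d}\varphi(v)f\ud v .
\end{equation}
For a vector $m=\rho\,(1,u,|u|^2+d\Theta)$ with $\rho,\Theta>0$, the Maxwellian is
\[
M(m)=\rho\,\G_{u,\Theta},\qquad \G_{u,\Theta}(v)=(2\pi\Theta)^{-d/2}e^{-|v-u|^2/(2\Theta)} .
\]
The standard BGK model corresponds to $\lambda\equiv1$.

Equation \eqref{bgk} is one of the most widely used kinetic models, but it was introduced as a phenomenological substitute for the Boltzmann equation. The question of its microscopic origin has been studied in \cite{MW,BHP,BP,BPS}. In the convergence theorems of \cite{BHP,BP}, a particle draws its new velocity from a Maxwellian which is built into the dynamics, so the jumps do not conserve momentum or energy. A conservative mechanism, based on fast collisions in randomly selected cells, was proposed by Butt\`a, Pulvirenti and Simonella \cite{BPS}. System \eqref{particle} is a continuous-time version of it. To our knowledge, no convergence theorem in a joint limit was available for such a system. We prove one in the full range $\nu\to\infty$.

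\subsection{Conditional Law, Limit Equation and Reference Density}

Fix $T>0$. We assume that $f_0$ is a Borel probability density on $\D$ such that, for some $C_0>0$,
\begin{equation}\label{data}
f_0(x,v)\leq C_0e^{-|v|^2/C_0},\qquad \int_{\R^d}f_0(x-tv,v)\ud v\geq\frac1{C_0}\quad\text{for all }x\text{ and }0\leq t\leq T.
\end{equation}
The second condition is the non-vacuum condition of Perthame--Pulvirenti \cite{PP}. It holds for every $T$ if $f_0$ is bounded below on the product of $\T^d$ with some ball. Under \eqref{data}, equation \eqref{bgk} has a unique mild solution $f_t$ on $[0,T]$ in a weighted $L^\infty$ class (Proposition \ref{wellposed}). We put $m_t=m[f_t]$. We denote by $m_t^\eps$ the function equal on each cell to the average of $m_t$ over that cell, and by $\hat m_t$ the function equal to $\hat m_\Delta$ on $\Delta$.

We shall use the following construction of the process \eqref{particle}. For $n\geq2$, condition \eqref{mixing} gives
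\[
K_n(V,\cdot)=\Big(1-\frac1n\Big)\sigma_V+\frac1nR_n(V,\cdot),
\]
where $R_n$ is a Markov kernel preserving each $\sigma_V$. Give each cell an independent Poisson clock of rate $\Lambda$. When the clock of $\Delta$ rings, put $p=\lambda(\hat m_\Delta)/\Lambda$ and draw a mark $\xi\in\{0,1,2\}$ with probabilities
\[
1-p,\qquad p\Big(1-\frac1n\Big),\qquad \frac pn .
\]
If $n\leq1$, the probabilities are $1-p$, $p$, $0$. If $\xi=0$, nothing happens. If $\xi=1$, the velocities are resampled from $\sigma_V$; we call this operator $\Pi_\Delta$. If $\xi=2$, they are resampled from $R_n$; we call this operator $R_\Delta$. A ring with $\xi\neq0$ is said to be \emph{accepted}.

Let $F_t^N$ be the law of $Z_t$ and $F_t^{N,k}$ its $k$-particle marginal. Let $\mathcal F_t$ be generated by the times, cells and marks of the rings up to time $t$, and let $\mathsf F_t$ be the conditional law of $Z_t$ given $\mathcal F_t$. We compare $\mathsf F_t$ with the tensor power of a random function.

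\begin{defi}[Reference Density]\label{reference}
The $\mathcal F_t$-adapted function $g_t$ on $\D$ starts from $g_0=f_0$ and evolves by free transport between accepted rings. At an accepted ring of the cell $\Delta$ at time $t$, it is replaced by $M(m_t^\eps)$ on $\Delta\times\R^d$ and left unchanged elsewhere.
\end{defi}

Thus $g_t(x,v)$ is the value of the Maxwellian at the last accepted ring met by the characteristic through $(t,x,v)$. If there is no such ring, it equals $f_0(x-tv,v)$. The mass of $g_t$ is not exactly one, and the next definition accounts for this.

\begin{defi}[Relative Entropy]
For a probability measure $F$ and a finite measure $G$, let $H(F|G)=\int\log\frac{\ud F}{\ud G}\ud F$. For $F$ on $\D^N$ and a non-zero $g\geq0$ in $L^1(\D)$, let
\[
\HH(F|g)=H(F|g^{\otimes N})+N(\|g\|_{L^1}-1).
\]
\end{defi}

With $\psi(s)=s-1-\log s$ and $\bar g=g/\|g\|_{L^1}$, we have
\begin{equation}\label{split}
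\HH(F|g)=H(F|\bar g^{\otimes N})+N\psi(\|g\|_{L^1})\geq0 .
\end{equation}

\subsection{Main Results}

We write $\chi(y)=\min(|y|^2,|y|)$ for a vector $y$.

\begin{thm}[Conditional Entropic Propagation of Chaos]\label{entropic}
Assume \eqref{mixing} and \eqref{data}. Let $F_0^N$ be symmetric, and suppose that
\[
\delta:=\frac1NH(F_0^N|f_0^{\otimes N})+\eps+\frac1{N\eps^d}\leq1 .
\]
Then
\[
\sup_{t\leq T}\frac1N\E\,\HH(\mathsf F_t|g_t)+\E\int_0^T\!\!\int_{\T^d}\chi(\hat m_t-m_t^\eps)\ud x\ud t\leq C\delta ,
\]
where $C$ depends only on $d,T,C_0,\Lambda$ and the Lipschitz constant of $\lambda$.
\end{thm}

The function $g_t$ oscillates with amplitude of order one, but its mean is close to $f_t$. This yields the derivation of \eqref{bgk}.

\begin{cor}[Propagation of Chaos in $L^1$]\label{chaos}
Under the assumptions of Theorem \ref{entropic}, for $1\leq k\leq N$,
\[
\sup_{t\leq T}\|F_t^{N,k}-f_t^{\otimes k}\|_{L^1(\D^k)}\leq C^k\sqrt\delta,\qquad
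\E\int_0^T\|\hat m_t-m_t\|_{L^1(\T^d)}\ud t\leq C\sqrt\delta .
\]
\end{cor}

For independent initial data, chaos therefore propagates whenever $\eps\to0$ and $N\eps^d\to\infty$, however slowly. The choice $\eps\sim N^{-1/(d+1)}$ gives the rate $N^{-1/(2d+2)}$.

The next two results concern the standard model with a spatially homogeneous datum:
\begin{equation}\label{example}
\lambda\equiv\Lambda=1,\qquad f_0=\tfrac12(\G_{0,1}+\G_{0,3}),\qquad F_0^N=f_0^{\otimes N}.
\end{equation}

\begin{thm}[Necessity of the Scaling Condition]\label{necessity}
Assume \eqref{mixing} and \eqref{example}. For every $\bar\nu>0$ there are $t,c>0$ and a closed set $A\subset\D$ such that
\[
F_t^{N,1}(A)\geq\int_Af_t+c\qquad\text{whenever }\eps\leq\tfrac12\text{ and }N\eps^d\leq\bar\nu .
\]
In particular, $F_t^{N,1}$ does not converge weakly to $f_t$ in this regime.
\end{thm}

\begin{thm}[Failure of Entropic Chaos]\label{failure}
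Assume \eqref{mixing} and \eqref{example}. If $\eps\to0$ and $N\eps^d/\log N\to\infty$, then for every $t>0$,
\[
\liminf_{N\to\infty}\frac1NH(F_t^N|f_t^{\otimes N})>0 .
\]
\end{thm}

Hence the conditioning in Theorem \ref{entropic} is not a matter of convenience. The usual relative entropy estimate, with $f_t^{\otimes N}$ as the reference, is false here.

\subsection{Discussion on the Model}

A single jump of \eqref{particle} changes about $\nu$ velocities at once. Free transport then disperses these particles in a time of order $\eps$. This is why any fixed number of particles become independent. However, the entropy needed to describe a ring is only of order $\log(1/\eps)$, while the ring leaves its trace on about $\nu$ particles. When $\nu\gg\log N$, the whole configuration therefore remembers the rings. This is the mechanism behind Theorem \ref{failure}.

Once the rings are known, the difficulty moves to the conservation laws. The outgoing velocities are distributed on a sphere, and the entropy cost of a jump is governed by the \emph{density} of the momentum and energy of the cell. We bound this cost by a constant plus a term quadratic in the deviation of these quantities. The constant produces the error $1/\nu$. The randomness of the rings, and the oscillation of $m_t$ inside a cell, produce the error $\eps$.

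\begin{rmk}[Scope of the Results]
We do not treat unbounded collision frequencies at the particle level. Suppose, however, that the equation with a frequency such as $\rho$ or $\rho\sqrt\Theta$ has on $[0,T]$ a solution in the class of Proposition \ref{wellposed}. One can then choose a bounded Lipschitz $\lambda$ which agrees with that frequency on the range of its moments, and the particle system converges to this solution. For binary collisions, Proposition \ref{kac} gives no explicit bound on the number of collisions needed for \eqref{mixing}. Finally, we prove that the condition $\nu\to\infty$ is sharp, but we make no such claim for the rate $\sqrt\delta$.
\end{rmk}

\subsection{Related Works}

Global weak solutions of the BGK equation were constructed by Perthame \cite{Per}. Weighted $L^\infty$ bounds and uniqueness are due to Perthame--Pulvirenti \cite{PP}. The resampling of the velocities in a cell with fixed momentum and energy appears in the numerical method of Pullin \cite{Pul}, and related rules are used in multi-particle collision dynamics \cite{MK}.

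Mustafa--Wennberg \cite{MW} obtained a spatially homogeneous BGK equation from a Kac-type system. For the inhomogeneous equation, Butt\`a--Hauray--Pulvirenti \cite{BHP} and Butt\`a--Pulvirenti \cite{BP} proved propagation of chaos in Wasserstein distance for non-conservative single-particle jumps. They couple the particles to a regularized equation, and the range of the regularization must shrink slowly with $N$. In \cite{BPS} the dynamics is conservative, and the BGK equation is reached by sending the parameters to their limits one after another. Corollary \ref{chaos} gives a joint limit for a conservative dynamics, in total variation, with an algebraic rate and down to the smallest possible cells.

The combination of a relative entropy with exponential moment estimates under a product measure goes back to Yau \cite{Yau}. It was brought to mean-field limits by Jabin--Wang \cite{JW16,JW18}, and we follow that general scheme. Relative entropy conditioned on a common noise has been used for diffusions, for instance by Shao--Zhao \cite{SZ}. In our setting the common noise disappears from the limit equation but not from the entropy. This contrasts with Kac's homogeneous model \cite{Kac}, for which entropic chaos was proved by Mischler--Mouhot \cite{MM}.

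\subsection{Outline of the Article}

Section \ref{main} proves the main results, using three estimates which are established afterwards. Section \ref{regularity} contains two of them: the bounds on $f_t$ and $g_t$, and the control of the fluctuations of $g_t$. Section \ref{spheres} contains the third, a local limit estimate for the collision invariants. It also verifies \eqref{mixing} for binary collisions.

\section{Proof of Main Results}\label{main}

Constants $C,c$ have the dependence stated in Theorem \ref{entropic}. By Proposition \ref{wellposed} and Lemma \ref{admissible}, there are constants $a>0$, $B\geq1$ and a compact convex set $\KK\subset\{\rho>0,\ \Theta>0\}$ with the following properties. The functions $m_t$ and $m_t^\eps$ take their values in $\KK$. Moreover, $g_t$ is \emph{admissible}, meaning that
\begin{equation}\label{adm}
0\leq g\leq Be^{-a|v|^2},\qquad \rho^g:=\int g\ud v\geq\frac1B .
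\end{equation}
We put $\beta=(16\pi eB^2)^{-1}$.

\subsection{Time Evolution of the Conditional Relative Entropy}

Fix an admissible $g$, a cell $\Delta$, and $m_*=\rho_*(1,u_*,|u_*|^2+d\Theta_*)\in\KK$. For a configuration $(x_i,v_i)_{i\leq n}$ of particles in $\Delta$, define
\[
\hat u=\frac1n\sum_iv_i,\qquad \hat\Theta=\frac1{dn}\sum_i|v_i-\hat u|^2,\qquad Y=\frac1n\sum_i\varphi(v_i)-\frac{m_*}{\rho_*},
\]
and
\begin{align*}
L_\Delta&=\sum_i\log\frac{\rho^g(x_i)}{\rho_*}-N\int_\Delta(\rho^g-\rho_*)\ud x,\\
U_\Delta&=1+n\chi(Y)+\mathbf 1_{n\geq2}\,n\log_+\frac{\beta}{\hat\Theta},\\
W_\Delta&=|L_\Delta|+U_\Delta+\nu\chi(\hat m_\Delta-m_*).
\end{align*}
If $n=0$ we set $U_\Delta=1$. All these quantities are constant on collision spheres. Lemma \ref{dv} below shows that they are integrable under any $F$ with $\HH(F|g)<\infty$.

\begin{lemma}[Entropy Cost of a Jump]\label{jump}
Let $g'$ be equal to $M(m_*)$ on $\Delta\times\R^d$ and to $g$ elsewhere. If $\HH(F|g)<\infty$, then
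\begin{align}
\HH(F\Pi_\Delta|g')&\leq\HH(F|g)+\int(L_\Delta+CU_\Delta)\ud F,\label{jump1}\\
\HH(FR_\Delta|g')&\leq\HH(F|g)+\int(L_\Delta+CnU_\Delta)\ud F.\label{jump2}
\end{align}
\end{lemma}

\begin{proof}
Put $G=g^{\otimes N}$, $G'=(g')^{\otimes N}$ and $\mu_i=g(x_i,\cdot)/\rho^g(x_i)$, so that $\mu_i\leq B^2e^{-a|v|^2}$. Let $\pi(Z)$ record all positions, the velocities outside $\Delta$, and the momentum and energy in $\Delta$.

The density $G'$ is constant on collision spheres. Hence $\Pi_\Delta$ is the conditional law of $G'$ given $\pi$. The chain rule for the relative entropy gives
\[
H(F\Pi_\Delta|G')=H(\pi_\#F|\pi_\#G').
\]
By Proposition \ref{local}, applied for fixed positions,
\[
\log\frac{\ud\pi_\#G}{\ud\pi_\#G'}\leq\sum_{x_i\in\Delta}\log\frac{\rho^g(x_i)}{\rho_*}+CU_\Delta .
\]
We also have $H(\pi_\#F|\pi_\#G)\leq H(F|G)$ by data processing, and
\[
\|g'\|_{L^1}-\|g\|_{L^1}=-\int_\Delta(\rho^g-\rho_*)\ud x .
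\]
Together these prove \eqref{jump1}.

Since $R_\Delta$ preserves $G'$, data processing gives $H(FR_\Delta|G')\leq H(F|G')$. Moreover,
\[
\sum_{x_i\in\Delta}\log\frac{\mu_i(v_i)}{\G_{u_*,\Theta_*}(v_i)}\leq C\sum_{x_i\in\Delta}(1+|v_i|^2)\leq Cn(1+\chi(Y))\leq CnU_\Delta .
\]
This proves \eqref{jump2}.
\end{proof}

At time $t$, we always use these definitions with $g=g_t$ and with $m_*$ equal to the value of $m_t^\eps$ on $\Delta$. Set
\[
h(t)=\frac1N\E\,\HH(\mathsf F_t|g_t),\qquad w(t)=\frac1N\E\sum_\Delta W_\Delta(Z_t).
\]

\begin{lemma}[Evolution of the Conditional Relative Entropy]\label{evolution}
The functions $h$ and $w$ are bounded on $[0,T]$, and
\[
h(t)\leq h(0)+C\int_0^tw(s)\ud s .
\]
\end{lemma}

\begin{proof}
The clocks have a constant rate, so the ring times carry no information about the particles. Between rings, both $\mathsf F_t$ and $g_t^{\otimes N}$ are moved by free transport. Hence $\HH(\mathsf F_t|g_t)$ is constant there.

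Consider a ring of $\Delta$, and let $F,g$ be the values of $\mathsf F_t,g_t$ just before it. Let $F^j$ be the law $F$ conditioned on $\xi=j$. Observing the mark increases the mean entropy by the mutual information between $\xi$ and $Z$. This is at most $\log3$, so
\[
\sum_{j=0}^2\PP(\xi=j)\,\HH(F^j|g)\leq\HH(F|g)+\log3 .
\]
After the ring, the pair $(\mathsf F_t,g_t)$ equals $(F^0,g)$, $(F^1\Pi_\Delta,g')$ or $(F^2R_\Delta,g')$, according to the mark. Given $Z$, the mark $2$ has probability at most $1/n$. Since $U_\Delta\geq1$, Lemma \ref{jump} bounds the mean value of $\HH$ after the ring by
\begin{equation}\label{onestep}
\HH(F|g)+C\int W_\Delta\ud F .
\end{equation}

By Lemma \ref{dv}, the quantity \eqref{onestep} is at most $C\HH(F|g)+CN$. The number of rings before time $T$ is a Poisson variable, and so has all exponential moments. Iterating over the rings shows that $h$ is bounded for fixed $N$ and $\eps$. Then $w$ is bounded too, by Lemma \ref{dv}. Finally, we sum \eqref{onestep} over the rings and use the compensation formula for the Poisson clocks.
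\end{proof}

\subsection{Large Deviation Estimates in a Cell}

We use the following form of Bernstein's inequality. Suppose that $X$ is a real random variable, $n>0$, and $\log\E e^{sX}\leq Ans^2$ for $|s|\leq1/A$. Chernoff's bound gives $\PP(n\chi(X/n)\geq r)\leq2e^{-c_Ar}$. Hence
\begin{equation}\label{bernstein}
\E\exp\big(\alpha n\chi(X/n)\big)\leq2\qquad\text{for }0\leq\alpha\leq c_A/3 .
\end{equation}
Since $\chi(y+y')\leq4\chi(y)+4\chi(y')$, H\"older's inequality extends this to random vectors, with a smaller $\alpha$.

\begin{lemma}[Exponential Moments in a Cell]\label{cell}
Let $g$ be admissible and $m_*\in\KK$. Let $\E_g$ be the expectation for a Poisson process of intensity $Ng$ on $\Delta\times\R^d$. There is a constant $\alpha>0$ such that
\[
\log\E_ge^{\alpha W_\Delta}\leq C+CN\int_\Delta|m[g]-m_*|^2\ud x .
\]
\end{lemma}

\begin{proof}
Put $\eta=|m[g]-m_*|$, which is bounded by $C$. By H\"older's inequality it is enough to treat each term of $W_\Delta$ separately.

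\textbf{Step 1: The term $|L_\Delta|$.} The exponential formula for Poisson processes gives
\[
\E_ge^{-L_\Delta}=1,\qquad \E_ge^{L_\Delta}=\exp\Big(N\int_\Delta\frac{(\rho^g-\rho_*)^2}{\rho_*}\ud x\Big).
\]
Therefore $\E_ge^{|L_\Delta|}\leq2\exp(CN\int_\Delta\eta^2)$.

\textbf{Step 2: The term $\nu\chi(\hat m_\Delta-m_*)$.} Let $X$ be the $l$-th component of $\nu(\hat m_\Delta-\E_g\hat m_\Delta)$. For $|s|\leq a/2$,
\[
\log\E_ge^{sX}=N\int_{\Delta\times\R^d}(e^{s\varphi_l}-1-s\varphi_l)\,g\leq C\nu s^2 .
\]
Thus \eqref{bernstein} applies with $n=\nu$. For the mean, Jensen's inequality gives $\nu|\E_g\hat m_\Delta-m_*|^2\leq N\int_\Delta\eta^2$.

\textbf{Step 3: The term $n\chi(Y)$.} Condition on $n$ and on the positions. The velocities are then independent, with densities $\mu_i\leq B^2e^{-a|v|^2}$. Write $Y=Y_0+Y_1$, where $Y_1$ is the conditional mean of $Y$.

The vector $nY_0$ is a sum of $n$ independent centered vectors with a uniform exponential moment. So \eqref{bernstein} applies to it. For the other part,
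\[
n\chi(Y_1)\leq\sum_i\Big|\frac{m[g](x_i)}{\rho^g(x_i)}-\frac{m_*}{\rho_*}\Big|^2\leq C\sum_i\eta(x_i)^2 .
\]
Because $\eta$ is bounded,
\[
\log\E_g\exp\Big(C\sum_i\eta(x_i)^2\Big)=N\int_\Delta(e^{C\eta^2}-1)\rho^g\ud x\leq C'N\int_\Delta\eta^2\ud x .
\]

\textbf{Step 4: Small temperatures.} Condition again on $n\geq2$ and on the positions. If $\hat\Theta\leq s$, then some index $j$ satisfies $|v_j-\hat u|^2\leq ds$. For this index,
\[
\sum_i|v_i-v_j|^2=dn\hat\Theta+n|v_j-\hat u|^2\leq2dns .
\]
A ball of radius $r$ in $\R^D$ has volume at most $(2\pi er^2/D)^{D/2}$. We take $D=d(n-1)$ and use $n\leq2^{n-1}$ and $d\geq2$ to find
\[
\PP(\hat\Theta\leq s)\leq nB^{2(n-1)}(8\pi es)^{D/2}\leq(s/\beta)^{D/2}.
\]
Since $D\geq n$, the variable $n\log_+(\beta/\hat\Theta)$ exceeds $r$ with probability at most $e^{-r/2}$. This gives the required exponential moment.
\end{proof}

\begin{lemma}[Change of Measure]\label{dv}
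Let $g$ be admissible, and let $m_*:\T^d\to\KK$ be constant on each cell. For every probability measure $F$ on $\D^N$,
\[
\frac1N\int\sum_\Delta W_\Delta\ud F\leq C\Big(\frac1N\HH(F|g)+\|m[g]-m_*\|_{L^2}^2+\eps+\frac1\nu\Big).
\]
\end{lemma}

\begin{proof}
Let $W=\alpha\sum_\Delta W_\Delta$, which is defined for configurations of any size. The Donsker--Varadhan inequality gives
\[
\int W\ud F\leq H(F|g^{\otimes N})+\log\int e^Wg^{\otimes N}.
\]
A Poisson process is independent over disjoint cells. Therefore
\[
\int e^Wg^{\otimes N}\leq\frac{N!}{N^N}\sum_{j\geq0}\frac{N^j}{j!}\int e^Wg^{\otimes j}
=\frac{N!}{N^N}\,e^{N\|g\|_{L^1}}\prod_\Delta\E_ge^{\alpha W_\Delta}.
\]
Using $N!\leq eN^{N+1/2}e^{-N}$ and Lemma \ref{cell}, we obtain
\[
\int W\ud F\leq\HH(F|g)+1+\tfrac12\log N+C\eps^{-d}+CN\|m[g]-m_*\|_{L^2}^2 .
\]
The term $1+\frac12\log N$ is absorbed, because $N\eps+\eps^{-d}\geq N^{d/(d+1)}$.
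\end{proof}

\subsection{Relative Entropy Control}

We now prove Theorem \ref{entropic} and Corollary \ref{chaos}. Put
\[
b(t)=\|m_t^\eps-m_t\|_{L^2}^2,\qquad e(t)=\E\int_{\T^d}\chi(\hat m_t-m_t^\eps)\ud x .
\]
The last term of $W_\Delta$ shows that $e\leq w$. Lemma \ref{averaging} and Proposition \ref{fluctuation} give
\begin{equation}\label{inputs}
\int_0^Tb\ud t\leq C\eps,\qquad
\E\|m[g_t]-m_t\|_{L^2}^2+\sup_{|\phi|\leq1}\E\,|\langle\phi,g_t-f_t\rangle|^2\leq C\eps+C\int_0^te\ud s .
\end{equation}
The supremum is over deterministic Borel functions $\phi$ on $\D$.

\textbf{Step 1: The Gr\"onwall argument.} Let $y(t)=h(0)+\int_0^tw\ud s$. By Lemma \ref{evolution}, $h\leq Cy$. Apply Lemma \ref{dv} to $\mathsf F_t$, take the expectation and use \eqref{inputs}. This gives
\[
w(t)\leq C\Big(h(t)+\E\|m[g_t]-m_t^\eps\|_{L^2}^2+\eps+\frac1\nu\Big)\leq C\big(y(t)+b(t)+\delta\big).
\]
After integration, $y(t)\leq C\delta+C\int_0^ty\ud s$. Hence $y(T)\leq C\delta$, which proves Theorem \ref{entropic}.

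\textbf{Step 2: Conditional marginals.} The law $\mathsf F_t$ is symmetric. Let $\mathsf F_t^k$ be its $k$-particle marginal. Subadditivity of the entropy and \eqref{split} give
\[
H(\mathsf F_t^k|\bar g_t^{\otimes k})\leq\frac{2k}N\,\HH(\mathsf F_t|g_t).
\]
Since $\|g_t\|_{L^1}$ is bounded above and below, \eqref{split} also gives
\[
\|\bar g_t-g_t\|_{L^1}^2=(\|g_t\|_{L^1}-1)^2\leq\frac CN\HH(\mathsf F_t|g_t).
\]
By Pinsker's inequality, we conclude that
\begin{equation}\label{conditional}
\E\|\mathsf F_t^k-\bar g_t^{\otimes k}\|_{L^1}\leq C\sqrt{k\delta},\qquad \E\|\bar g_t-g_t\|_{L^1}\leq C\sqrt\delta .
\end{equation}

\textbf{Step 3: Averaging over the rings.} By \eqref{inputs} and \eqref{conditional}, every deterministic $\phi$ with $|\phi|\leq1$ satisfies
\[
\E|\langle\phi,\bar g_t-f_t\rangle|\leq C\sqrt\delta .
\]
Let $\Phi$ be a deterministic function on $\D^k$ with $|\Phi|\leq1$. We test it against
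\[
\bar g_t^{\otimes k}-f_t^{\otimes k}=\sum_{j=1}^k\bar g_t^{\otimes(j-1)}\otimes(\bar g_t-f_t)\otimes f_t^{\otimes(k-j)} .
\]
In the $j$-th term we integrate first in $z_j$, and bound each remaining factor $\bar g_t$ by the deterministic function $Ce^{-a|v|^2}$. This yields
\[
|\E\langle\Phi,\bar g_t^{\otimes k}-f_t^{\otimes k}\rangle|\leq C^k\sqrt\delta .
\]
As $F_t^{N,k}=\E\,\mathsf F_t^k$, the first estimate of Corollary \ref{chaos} follows from \eqref{conditional}. For the second, use $|y|\leq\chi(y)+\sqrt{\chi(y)}$, Theorem \ref{entropic} and the bound on $b$.

\subsection{Sharpness of the Results}

Assume \eqref{example}. Every ring is accepted, and the solution of \eqref{bgk} is
\[
f_t=e^{-t}f_0+(1-e^{-t})M,\qquad M=\G_{0,2}.
\]

\begin{proof}[Proof of Theorem \ref{necessity}]
The ratio $f_0/M$ tends to infinity with $|v|$. We may thus choose $A=\{|v|\geq R\}$ such that
\[
\gamma:=e^{-2\bar\nu}\int_Af_0\geq2\int_AM .
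\]
Call a particle \emph{modified} once it has been in a ringing cell together with another particle. The expected fraction of modified particles at time $s$ is at most $s$.

Let $P(s)$ be the expected fraction of unmodified particles which lie in $A$. Let $Q(s)$ be the expected fraction of those which are in addition alone in their cell. Then $P'=-P+Q$.

Compare the system with the free flight of the same initial configuration. For the free flight, the expected fraction of particles which lie in $A$ and are alone in their cell equals
\[
(1-\eps^d)^{N-1}\int_Af_0\geq\gamma .
\]
Such a particle is counted in $Q(s)$ unless it is modified or its cell contains a modified particle. These particles occupy distinct cells, so each modified particle excludes at most two of them. Hence $Q(s)\geq\gamma-2s$, and
\[
F_t^{N,1}(A)-\int_Af_t\geq P(t)-\int_Af_t\geq(1-e^{-t})\Big(\frac\gamma2-2t\Big).
\]
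It remains to take $t=\gamma/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Fix $t>0$; constants may depend on $t$. Let $S\subset\D$ be the set of points whose backward characteristic meets a ring during $[0,t]$. Then $g_t=M$ on $S$ and $g_t=f_0$ outside $S$. Also $\PP(z\in S)=1-e^{-t}$ for each $z$.

\textbf{Step 1: A cheap description of the rings.} Divide $[0,t]$ into $\eps^{-2}$ equal intervals. Call a \emph{box} the product of one of these intervals with a cell. Let $\zeta$ be the set of boxes which contain a ring. There are $\eps^{-d-2}$ boxes, and each belongs to $\zeta$ with probability at most $t\eps^2$. The Shannon entropy of $\zeta$ is therefore at most $C\eps^{-d}\log(1/\eps)=o(N)$.

Let $S'\supset S$ be the set of points whose backward characteristic meets a box of $\zeta$. A characteristic with velocity $v$ meets at most $\eps^{-2}+d(1+t|v|/\eps)$ boxes. Their total duration is at most $t+C(1+|v|)\eps$, of which $t$ is covered by the characteristic itself. Thus
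\[
\PP(z\in S'\setminus S)\leq C(1+|v|)\eps .
\]

\textbf{Step 2: A test function.} Put
\[
\phi=\mathbf 1_{S'}\mathbf 1_{\{M>f_0\}},\qquad \Phi(\zeta,Z)=\sum_{i=1}^N\big(\phi(z_i)-\langle\phi,f_t\rangle\big).
\]
On $S$ we have $g_t-f_t=e^{-t}(M-f_0)$. By \eqref{conditional} and Step 1,
\[
\frac1N\E\,\Phi(\zeta,Z_t)=\E\langle\phi,\mathsf F_t^1-f_t\rangle\longrightarrow\kappa:=e^{-t}(1-e^{-t})\int(M-f_0)_+\ud v>0 .
\]
For each fixed $\zeta$, Hoeffding's inequality gives $\log\int e^{\alpha\Phi}f_t^{\otimes N}\leq N\alpha^2/8$.

The relative entropy of the law of $(\zeta,Z_t)$ with respect to $\mathrm{Law}(\zeta)\otimes f_t^{\otimes N}$ equals $H(F_t^N|f_t^{\otimes N})$ plus the mutual information of $\zeta$ and $Z_t$. The latter is $o(N)$ by Step 1. The Donsker--Varadhan inequality now yields
\[
\liminf_{N\to\infty}\frac1NH(F_t^N|f_t^{\otimes N})\geq\alpha\kappa-\frac{\alpha^2}8 .
\]
For $\alpha=4\kappa$, the right-hand side equals $2\kappa^2>0$.
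\end{proof}

\section{Regularity and Fluctuation Estimates}\label{regularity}

\subsection{Pointwise Bounds}

Fix $q>d+2$, and write
\[
\|h\|_q=\sup_{x,v}(1+|v|^q)|h(x,v)|,\qquad S_th(x,v)=h(x-tv,v).
\]
We use two inequalities of Perthame--Pulvirenti \cite{PP}. If $h\geq0$ has density $\rho>0$ and temperature $\Theta$, then
\begin{equation}\label{pp}
\rho\leq C\|h\|_{L^\infty}\Theta^{d/2},\qquad \|M(m[h])\|_q\leq C_q\|h\|_q .
\end{equation}
For $\lambda\equiv1$, the existence and uniqueness below are due to \cite{PP}. We include the argument to cover a variable frequency.

\begin{prop}[Bounds on the Limit Density]\label{wellposed}
Under \eqref{data}, equation \eqref{bgk} has a unique non-negative mild solution with $\sup_{t\leq T}\|f_t\|_q<\infty$. Its moments lie in a compact convex set $\KK\subset\{\rho>0,\ \Theta>0\}$. There are $a>0$ and $B\geq1$ such that $f_t\leq Be^{-a|v|^2}$ and, for $m,m'\in\KK$,
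\begin{equation}\label{maxwell}
B^{-1}e^{-B|v|^2}\leq M(m)\leq Be^{-a|v|^2},\qquad |M(m)-M(m')|\leq B|m-m'|e^{-a|v|^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal X$ be the set of Borel functions $h$ on $[0,T]\times\D$ such that
\[
h_t\geq e^{-\Lambda t}S_tf_0,\qquad \|h_t\|_q\leq e^{C_q\Lambda t}\|f_0\|_q .
\]
By \eqref{data} and \eqref{pp}, their moments lie in a set
\[
\KK=\{|m|\leq C,\ \rho\geq1/C,\ \rho\Theta\geq1/C\}.
\]
This set is compact. It is convex because $\rho\Theta$ is a concave function of $m$. The estimates \eqref{maxwell} follow from these two properties.

For $h\in\mathcal X$, let $\Psi h$ be the mild solution of the linear equation
\[
\partial_tf+v\cdot\nabla_xf=\lambda(m[h])\big(M(m[h])-f\big)
\]
with datum $f_0$. Integration along characteristics and \eqref{pp} show that $\Psi$ maps $\mathcal X$ into itself. By \eqref{maxwell} and the Lipschitz continuity of $\lambda$,
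\[
\|(\Psi h-\Psi h')_t\|_q\leq C\int_0^t\|h_s-h_s'\|_q\ud s .
\]
Hence $\Psi$ has a unique fixed point. Every solution in the stated class belongs to $\mathcal X$, by \eqref{pp} and Gr\"onwall's inequality. Finally,
\[
f_t\leq S_tf_0+\Lambda\int_0^tS_{t-s}M(m_s)\ud s
\]
gives the Gaussian bound, after adjusting $a$ and $B$.
\end{proof}

\begin{lemma}[Bounds on the Reference Density]\label{admissible}
After increasing $B$, the function $g_t$ satisfies \eqref{adm} for all $t\leq T$ and every realization of the rings.
\end{lemma}

\begin{proof}
Since $\KK$ is convex, $m_s^\eps$ takes its values in $\KK$. Each value $g_t(x,v)$ is either $f_0(x-tv,v)$ or $M(m)(v)$ for some $m\in\KK$. This gives the upper bound.

Choose $R$ such that $\int_{|v|>R}C_0e^{-|v|^2/C_0}\ud v\leq1/(2C_0)$. For $|v|\leq R$, the bounds \eqref{maxwell} and $f_0\leq C_0$ imply $g_t\geq c\,S_tf_0$. By \eqref{data}, $\int g_t\ud v\geq c/(2C_0)$.
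\end{proof}

\subsection{Velocity Averaging}

The next estimate replaces any smoothness assumption on $f_0$. It is a consequence of the classical averaging lemma \cite{GLPS}, whose short proof in this setting we recall.

\begin{lemma}[Oscillation inside the Cells]\label{averaging}
We have $\int_0^T\|m_t^\eps-m_t\|_{L^2}^2\ud t\leq C\eps$.
\end{lemma}

\begin{proof}
Let $|h|\leq e^{-a|v|^2}$, and let $h_k(v)$ be the Fourier coefficients of $h$ in $x$. For $k\neq0$, Plancherel's identity in the component of $v$ parallel to $k$ and the Cauchy--Schwarz inequality give
\[
|k|\int_\R\Big|\int e^{-2\pi itk\cdot v}\varphi(v)h_k(v)\ud v\Big|^2\ud t\leq C\int|h_k(v)|^2e^{a|v|^2}\ud v .
\]
Summing over $k$ shows that $m[S_th]$ is bounded in $L^2(\R;\dot H^{1/2}(\T^d))$.

The right-hand side of \eqref{bgk} is bounded by $Ce^{-a|v|^2}$. Duhamel's formula and Minkowski's inequality therefore give $\int_0^T\|m_t\|_{\dot H^{1/2}}^2\ud t\leq C$. Finally,
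\[
\|m_t^\eps-m_t\|_{L^2}^2\leq\eps^{-d}\int_{[-\eps,\eps]^d}\|m_t(\cdot+y)-m_t\|_{L^2}^2\ud y\leq C\eps\|m_t\|_{\dot H^{1/2}}^2 .\qedhere
\]
\end{proof}

\subsection{Fluctuations of the Reference Density}

\begin{prop}[Fluctuation Estimate]\label{fluctuation}
For $t\leq T$ and every deterministic $\phi$ on $\D$ with $|\phi|\leq1$,
\[
\E\|m[g_t]-m_t\|_{L^2}^2+\E|\langle\phi,g_t-f_t\rangle|^2\leq C\eps+C\,\E\int_0^t\!\!\int_{\T^d}\chi(\hat m_s-m_s^\eps)\ud x\ud s .
\]
\end{prop}

\begin{proof}
In this proof we use the full filtration, generated by the particles and the rings. Let $\mathcal N_\Delta$ count the accepted rings of $\Delta$. Its intensity is $\lambda(\hat m_\Delta)\leq\Lambda$. Let $\widetilde{\mathcal N}_\Delta$ be the compensated martingale. The martingales of different cells are orthogonal, since they have no common jumps.

\textbf{Step 1: Decomposition along characteristics.} Fix $(t,x,v)$. Put $x_s=x-(t-s)v$, and define the deterministic weight
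\[
\omega_s=\exp\Big(-\int_s^t\lambda(m_r(x_r))\ud r\Big)\leq1 .
\]
The process $s\mapsto g_s(x_s,v)$ is piecewise constant. It jumps to $M(m_s^\eps)$ at each accepted ring of the cell containing $x_s$. Subtracting \eqref{bgk} and integrating along the characteristic, we get $g_t-f_t=A_t+X_t$, where
\begin{align*}
A_t&=\int_0^t\omega_s\Big[\big(\lambda(\hat m_s)-\lambda(m_s)\big)\big(M(m_s^\eps)-g_s\big)+\lambda(m_s)\big(M(m_s^\eps)-M(m_s)\big)\Big](x_s,v)\ud s,\\
X_t&=\sum_\Delta\int_0^t\omega_s\mathbf 1_\Delta(x_s)\big(M(m_s^\eps)-g_{s-}\big)(x_s,v)\ud\widetilde{\mathcal N}_\Delta(s).
\end{align*}

\textbf{Step 2: The drift.} Since $\lambda$ is bounded and Lipschitz, \eqref{maxwell} gives
\[
|A_t(x,v)|\leq Ce^{-a|v|^2}\int_0^tD_s(x_s)\ud s,\qquad D_s=\sqrt{\chi(\hat m_s-m_s^\eps)}+|m_s^\eps-m_s| .
\]
By Minkowski's inequality,
\[
\|m[A_t]\|_{L^2}^2+\|A_t\|_{L^1}^2\leq C\int_0^t\|D_s\|_{L^2}^2\ud s .
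\]
By Lemma \ref{averaging}, the expectation of the right-hand side satisfies the desired bound.

\textbf{Step 3: The martingale.} For $\tau>0$ put
\[
I_\Delta(\tau,x)=\int\mathbf 1_\Delta(x-\tau v)(1+|v|^2)e^{-a|v|^2}\ud v .
\]
Then $\sum_\Delta I_\Delta\leq C$. A Gaussian density of width $\tau$, periodized on $\T^d$, is bounded by $C(1+\tau^{-d})$. Hence
\[
I_\Delta(\tau,x)\leq C\min\big(1,(\eps/\tau)^d\big)\qquad\text{for }\tau\leq T .
\]
The isometry for stochastic integrals gives, for every $x$,
\[
\E|m[X_t](x)|^2\leq C\int_0^t\sum_\Delta I_\Delta(\tau,x)^2\ud\tau\leq C\int_0^t\min\big(1,(\eps/\tau)^d\big)\ud\tau\leq C\eps .
\]
The last step uses $d\geq2$. In $\langle\phi,X_t\rangle$, the integrand against $\ud\widetilde{\mathcal N}_\Delta$ is bounded by $C\eps^d$. There are $\eps^{-d}$ cells, so $\E|\langle\phi,X_t\rangle|^2\leq C\eps^d$.
\end{proof}

\section{Estimates on the Collision Spheres}\label{spheres}

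\subsection{Local Limit Estimate}

We use the following inequality of Bobkov--Chistyakov \cite{BC}. If independent random vectors in $\R^D$ have densities bounded by $b_1,\dots,b_j$, then their sum has a density $p$ with
\begin{equation}\label{bc}
\|p\|_{L^\infty}^{-2/D}\geq\frac1e\sum_{i=1}^jb_i^{-2/D}.
\end{equation}

\begin{prop}[Density of the Collision Invariants]\label{local}
Let $n\geq1$ and $m_*\in\KK$. Let $\mu_1,\dots,\mu_n$ be probability densities on $\R^d$ with $\mu_i\leq B^2e^{-a|v|^2}$. Put $\pi(V)=(\sum_iv_i,\sum_i|v_i|^2)$. With $Y$ and $\hat\Theta$ defined as in Section \ref{main},
\[
\log\frac{\ud\pi_\#(\mu_1\otimes\dots\otimes\mu_n)}{\ud\pi_\#\G_{u_*,\Theta_*}^{\otimes n}}\leq C\Big(1+n\chi(Y)+\mathbf 1_{n\geq2}\,n\log_+\frac\beta{\hat\Theta}\Big).
\]
\end{prop}

\begin{proof}
If $n=1$, then $\pi$ is injective. The left-hand side is at most $C(1+|v_1|^2)\leq C(1+\chi(Y))$. Assume from now on that $n\geq2$. Let $p$ and $p_*$ be the densities on $\R^{d+1}$ of the two image measures.

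\textbf{Step 1: Upper bound for $p$.} The vector $(v_1+v_2,v_1-v_2)$ has a density bounded by a fixed Gaussian function. Pass to polar coordinates in $v_1-v_2$. Since $d\geq2$, the density of $(v_1+v_2,|v_1-v_2|^2)$ is bounded. The same is then true for $(v_1+v_2,|v_1|^2+|v_2|^2)$.

We group the velocities into $\lfloor n/2\rfloor$ pairs and apply \eqref{bc} with $D=d+1$. A remaining unpaired velocity cannot increase the supremum of the density. Thus
\[
p\leq Cn^{-(d+1)/2}.
\]

\textbf{Step 2: Lower bound for $p_*$.} Put
\[
k=\frac{d(n-1)}2\geq1,\qquad k_0=\frac{dn}2,\qquad s=\frac{\hat\Theta}{\Theta_*}.
\]
Under the Gaussian measure, $n\hat u$ is normal with mean $nu_*$ and covariance $n\Theta_*\mathrm{Id}$. The variable $k_0s$ is independent of it and has the Gamma law with parameter $k$. Since $\sum_i|v_i|^2=n|\hat u|^2+2\Theta_*k_0s$,
\[
p_*=(2\pi n\Theta_*)^{-d/2}e^{-n|\hat u-u_*|^2/(2\Theta_*)}\,\frac{(k_0s)^{k-1}e^{-k_0s}}{2\Theta_*\Gamma(k)} .
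\]
Stirling's formula and $k\leq k_0$ give
\[
-\log p_*\leq C+\frac{d+1}2\log n+Cn|\hat u-u_*|^2+k_0\psi(s)+\Big(\frac d2+1\Big)\log s .
\]
As $\log s\leq1+\psi(s)$, we conclude with Step 1 that
\[
\log\frac p{p_*}\leq C+Cn\big(|\hat u-u_*|^2+\psi(s)\big).
\]

\textbf{Step 3: Conclusion.} There is $y_0>0$ such that $|Y|\leq y_0$ implies $1/2\leq s\leq2$ and $|\hat u-u_*|+|s-1|\leq C|Y|$. In that case,
\[
|\hat u-u_*|^2+\psi(s)\leq C\chi(Y).
\]
If $|Y|\geq y_0$, we use instead
\[
|\hat u|^2+d\hat\Theta=\frac1n\sum_i|v_i|^2\leq C+|Y|,\qquad \psi(s)\leq s+C+\log_+\frac\beta{\hat\Theta}.
\]
These give $|\hat u-u_*|^2+\psi(s)\leq C\chi(Y)+\log_+(\beta/\hat\Theta)$.
\end{proof}

\subsection{Binary Collisions}

For a pair $e=\{i,j\}$, let the group $G_e\cong SO(d)$ act by rotating $v_i-v_j$, while keeping $v_i+v_j$ and the other velocities fixed. One step $P_n$ of Kac's walk chooses a pair uniformly and applies a Haar distributed element of $G_e$. This is an elastic collision with isotropic scattering.

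\begin{prop}[Mixing by Binary Collisions]\label{kac}
For each $n\geq2$ there is $J(n)$ such that $K_n=P_n^J$ satisfies \eqref{mixing} for all $J\geq J(n)$.
\end{prop}

\begin{proof}
The walk commutes with translations and dilations of the velocities. It is therefore enough to work on one non-degenerate sphere $\mathcal S$, with uniform measure $\sigma$. The walk is reversible with respect to $\sigma$. For $n=2$, one step already gives $\sigma$, so assume $n\geq3$.

\textbf{Step 1: The collisions span the tangent space.} Suppose that the points $v_1,\dots,v_n$ are not collinear. Let $(w_1,\dots,w_n)$ be tangent to $\mathcal S$ at $V$ and orthogonal to all the orbits $G_eV$. Then
\[
w_i-w_j=\alpha_{ij}(v_i-v_j)\qquad\text{whenever }v_i\neq v_j .
\]
The three coefficients $\alpha_{ij}$ of a non-degenerate triangle are equal. Fix one such triangle. Every other $v_l$ forms a non-degenerate triangle with one of its sides. Hence $w_i=\alpha v_i+w_0$ for all $i$, with common $\alpha$ and $w_0$. Such a vector is normal to $\mathcal S$, so it vanishes. Thus the tangent spaces of the orbits span $T_V\mathcal S$.

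If the $v_i$ are collinear, choose two distinct values which are adjacent on the line. Rotating this pair off the line produces a configuration which is not collinear.

\textbf{Step 2: Local minorization.} Put $j=\binom n2+1$. By Step 1, for each $V\in\mathcal S$ there is a sequence of $j$ pairs such that the map from the $j$ rotations to the final configuration is a submersion at some point. By the implicit function theorem, there are an open neighborhood $O$ of $V$, a non-empty open set $O'$ and $c>0$ such that
\[
P_n^j(V',\cdot)\geq c\,\sigma|_{O'}\qquad\text{for all }V'\in O .
\]
Reversibility gives $\sigma|_{O'}P_n^j\geq c\,\sigma(O')\,\sigma|_O$. Consequently $P_n^{2j}(V',\cdot)\geq c'\sigma|_O$ for all $V'\in O$.

\textbf{Step 3: Global minorization.} Cover $\mathcal S$ by finitely many such sets $O_1,\dots,O_l$. Since $\mathcal S$ is connected, any two of them are joined by a chain of $l$ of these sets in which consecutive sets intersect; repetitions are allowed. It follows that $P_n^{2jl}(V',\cdot)\geq c''\sigma$ for all $V'$ and some $c''\in(0,1)$. As $\sigma$ is invariant,
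\[
P_n^J(V',\cdot)\geq\Big(1-(1-c'')^{\lfloor J/(2jl)\rfloor}\Big)\sigma .
\]
This implies \eqref{mixing} for all large $J$.
\end{proof}

\end{document}
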